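\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divisor}{div}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\KM}[2]{K^M_{#1}(#2)/2}

\title{A Milnor symbol and the diagonal of (3,3) fivefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

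\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lange and Skauli that a very general intersection of two cubics in $\PP^7$ has no decomposition of the diagonal. We specialize to an explicit pair of cubics on which a symbol of degree three detects the diagonal. The argument rests on Weil reciprocity and on the specialization of zero-cycles. It applies in every characteristic, and also in dimensions four and six.
\end{abstract}

\maketitle

\section{Introduction}

There are several ways for a variety $X$ to be close to projective space. It is \emph{stably rational} if its product with some projective space is rational. More generally, it is \emph{retract rational} if a dense open subset of $X$ is a retract of an open subset of a projective space. A proper retract rational variety has a decomposition of the diagonal, so ruling out such a decomposition rules out both properties.

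Voisin \cite{Voi15} and Colliot-Th\'el\`ene and Pirutka \cite{CTP16} showed how to do this by specializing to a mildly singular variety. Totaro \cite{Tot16} allowed reducible special fibres. Schreieder \cite{Sch19} allowed arbitrary singularities, provided that a suitable unramified cohomology class vanishes over them.

For a very general complete intersection of two cubics in $\PP^7$, stable irrationality in characteristic $0$ is due to Nicaise and Ottem \cite{NO22}. Lange and Skauli \cite{LSk25} proved that there is no decomposition of the diagonal, in any characteristic other than $2$. They construct a strictly semi-stable model with three components and apply an obstruction of Pavic and Schreieder \cite{PS23}. Three further specializations serve to control the Chow groups of the components. The contradiction then comes from the Brauer class of Hassett, Pirutka and Tschinkel \cite{HPT18}, by way of an alteration and a vanishing theorem from \cite{Sch19}. An affine version of the obstruction was later found by Lange and Schreieder \cite{LSc25} and applied to complete intersections by Lange and Zhang \cite{LZ25}. It too starts from a lower-dimensional example with unramified cohomology.

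More recently, it has turned out that varieties of low degree can themselves carry unramified symbols of higher degree. Ottem \cite{Ott26} used quadric bundles of the type introduced in \cite{CTO89} to treat complex sixfolds of types $(4)$, $(2,2,3)$ and $(2,2,2,2)$. Hotchkiss \cite{Hot26} treated hypersurfaces of degree at least five in all dimensions, and B\"ohning, Graf von Bothmer, Pirutka and Zhang \cite{BBPZ26} did the same for quartics. Liang and Xu \cite{LX26} extended these results to every characteristic and to complete intersections in products of projective spaces. For a single projective space, their main theorems require an equation of degree at least four.

In this paper we show that a direct approach is also available for two cubics, and that it takes a particularly simple form there.

\begin{theorem}\label{thm:main}
Let $N\in\{4,5,6\}$. Over an uncountable algebraically closed field of any characteristic, a very general $(3,3)$ complete intersection in $\PP^{N+2}$ has no decomposition of the diagonal. In particular, it is not retract rational.
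\end{theorem}

The case $N=5$ in characteristic different from $2$ is \cite[Theorem 1.1]{LSk25}. For $N=5$ our proof is about the affine variety
\[
x_1x_2x_3=1,\qquad y_0z=y_0^2+x_1y_1^2+x_2y_2^2+sz(z^2+x_1+x_2+x_3),\qquad z\neq 0,
\]
where $s$ is a transcendental constant, and the symbol $\{x_1,x_2,z\}$ on it. We need no semi-stable model, no computation of Chow groups, no alteration, no information on singular loci and no previously known irrational variety. Neither Galois cohomology nor the Milnor conjecture is used.

Our contribution is this pair of equations and the short argument that it permits. The underlying principles come from earlier work. Zero-cycles are paired with a symbol as in Merkurjev \cite{Mer08} and Schreieder \cite{Sch19}. The symbol is shown to be nonzero by Schreieder's device of specializing a quadric bundle to one with a section \cite{Sch19}. The step that turns the anisotropy of a Pfister form into inequalities between valuations is closest to Hotchkiss \cite[\S3]{Hot26}. Liang and Xu \cite[\S3]{LX26} develop valuation criteria of this kind for affine varieties.

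Section~\ref{sec:prelim} contains the general tools, with proofs, in the form in which we need them. In Section~\ref{sec:main} we introduce the two cubics, check two properties of the symbol, and deduce Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}
Varieties are integral, separated and of finite type over a field. They need not be proper. Subscripts denote base change. \emph{Very general} means outside a countable union of proper closed subsets of the parameter space, which for us is the space of pairs of cubic forms. A discrete valuation $v$ has value group $\Z$, ring $\OO_v$, maximal ideal $\mm_v$ and residue field $\kappa(v)$, and $v(0)=\infty$.

\subsection{Decomposition of the diagonal}
The generic point of a $k$-variety $X$ defines a rational point $\delta_X$ of $X_{k(X)}$. We say that $X$ has a \emph{decomposition of the diagonal} if
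\[
\delta_X=\zeta_{k(X)}\quad\text{in }\CH_0(X_{k(X)})
\]
for some zero-cycle $\zeta$ on $X$. By the localization sequence, this is equivalent to the usual condition on $[\Delta_X]\in\CH_{\dim X}(X\times X)$. It holds for every proper retract rational variety \cite[Lemma 2.4]{Sch19}.

\subsection{Symbols and valuations}\label{sec:symbols}
Every field $F$ whose $K$-theory we consider contains an algebraically closed field, so $-1$ is a square in $F$. The Milnor ring modulo two, $\KM{*}{F}$, is the commutative graded $\Z/2$-algebra generated by elements $\{a\}$ of degree one, for $a\in F^*$, subject to $\{ab\}=\{a\}+\{b\}$ and, for $a\ne1$, to $\{a\}\{1-a\}=0$. One writes $\{a_1,\dots,a_n\}=\{a_1\}\cdots\{a_n\}$. The standard identity $\{a,-a\}=0$ and the equality $\{-1\}=0$ give
\begin{equation}\label{eq:relations}
\{a,a\}=0,\qquad \{a,1+a\}=0\quad(a\neq-1).
\end{equation}

A discrete valuation $v$ on $F$ has a residue map $\partial_v\colon\KM{n+1}{F}\to\KM{n}{\kappa(v)}$, which satisfies
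\begin{equation}\label{eq:residue}
\partial_v\{h,u_1,\dots,u_n\}=v(h)\,\{\bar u_1,\dots,\bar u_n\}\qquad(h\in F^*,\ u_i\in\OO_v^*),
\end{equation}
see \cite[\S\S1--2]{Mil70}. Let $I_v\subset\KM{*}{F}$ be the ideal generated by the $\{u\}$ with $u\in1+\mm_v$. By \eqref{eq:relations}, $\KM{*}{F}$ is spanned by symbols with at most one entry that is not a unit. Hence \eqref{eq:residue} shows that
\begin{equation}\label{eq:ideal}
\partial_v(I_v)=0.
\end{equation}

A finite extension $F'/F$ has a norm map $N_{F'/F}\colon\KM{n}{F'}\to\KM{n}{F}$. Norms are transitive, and restriction to $F'$ followed by $N_{F'/F}$ is multiplication by $[F':F]$. \emph{Weil reciprocity} states that for a regular projective integral curve $C$ over any field $L$,
\begin{equation}\label{eq:weil}
\sum_{Q\in C\text{ closed}}N_{\kappa(Q)/L}(\partial_Q\beta)=0\qquad\text{for all }\beta\in\KM{n+1}{L(C)}.
\end{equation}
These facts hold in every characteristic, see \cite[\S\S1--2, in particular Proposition 2.2]{Ros96}.

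The next lemma says that the terms of a Pfister form cannot cancel unless its symbol lies in $I_v$. It is a variant of classical facts on Pfister forms \cite{EL72}. For the last assertion, compare \cite{Sch21} and \cite[\S2]{Ott26}.

\begin{lemma}\label{lem:pfister}
Let $v$ be a discrete valuation on $F$, and let $a_1,\dots,a_n\in F^*$ be such that $\alpha=\{a_1,\dots,a_n\}\notin I_v$. For $J\subset\{1,\dots,n\}$ put $a_J=\prod_{j\in J}a_j$. Let $w=\sum_Ja_Jb_J^2$, where the $b_J\in F$ are not all zero. Then
\[
v(w)=\min_Jv(a_Jb_J^2).
\]
In particular $w\neq0$. Moreover, $\alpha\cdot\{w\}=0$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$, the element $w$ is a nonzero square and the claim is clear. For $n\geq1$ write $\alpha=\alpha'\cdot\{a_n\}$ and $w=p+a_nq$, where $p$ and $q$ are sums of the same kind for $a_1,\dots,a_{n-1}$. As $\alpha'\notin I_v$, the induction hypothesis applies. Thus $v(p)$ is the least valuation of a term of $p$, and $\alpha'\cdot\{p\}=0$ if $p\neq0$. The same holds for $q$. If $p=0$ or $q=0$, the lemma follows from this and from $\{a_n,a_n\}=0$.

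Otherwise put $e=a_nq/p$, so that
\[
w=p(1+e),\qquad \alpha=\alpha'\cdot\{e\}.
\]
If $v(w)>\min(v(p),v(a_nq))$, then $-e\in1+\mm_v$. This gives $\alpha=\alpha'\cdot\{-e\}\in I_v$, contrary to the assumption. So the formula for $v(w)$ holds. Finally, $\alpha\cdot\{w\}=\alpha\cdot\{p\}+\alpha'\cdot\{e,1+e\}=0$ by \eqref{eq:relations}.
\end{proof}

\subsection{An obstruction on affine varieties}
Let $U$ be an affine variety over an algebraically closed field $k$, and let $a_1,\dots,a_n\in\OO(U)^*$ with $n\geq1$. For a field extension $F/k$, we view a point $P\in U(F)$ as a $k$-algebra homomorphism $\OO(U)\to F$, and we put
\[
\alpha(P)=\{a_1(P),\dots,a_n(P)\}\in\KM{n}{F}.
\]
The following is a version of the pairing argument of \cite[\S2.4]{Mer08} and \cite[Proposition 3.1]{Sch19}. Since a symbol of units can be evaluated at any point, no smoothness assumption is needed.

\begin{proposition}\label{prop:obstruction}
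Assume that the following two conditions hold.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item For every field extension $F/k$, every discrete valuation $v$ on $F$ that is trivial on $k$, and every $P\in U(F)$ with $\alpha(P)\notin I_v$, the point $P$ maps $\OO(U)$ into $\OO_v$.
\item The symbol $\{a_1,\dots,a_n\}$ is nonzero in $\KM{n}{k(U)}$.
\end{enumerate}
Then $U$ has no decomposition of the diagonal.
\end{proposition}

\begin{proof}
Let $L=k(U)$, and define a homomorphism on zero-cycles by
\[
\rho\colon Z_0(U_L)\longrightarrow\KM{n}{L},\qquad [P]\longmapsto N_{\kappa(P)/L}\,\alpha(P).
\]
By (B) we have $\rho(\delta_U)\neq0$. On the other hand $\rho(\zeta_L)=0$ for every zero-cycle $\zeta$ on $U$, because all elements of $k$ are squares. It therefore suffices to show that $\rho$ respects rational equivalence.

Let $C\subset U_L$ be a closed integral curve with generic point $\eta$, and let $h\in L(C)^*$. Let $\nu\colon\widetilde C\to C$ be the normalization and $\overline C\supset\widetilde C$ the regular projective model. Put $\beta=\{h\}\cdot\alpha(\eta)$, and consider a closed point $Q\in\overline C$ with valuation $v_Q$.

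If $Q\in\widetilde C$, then $\partial_Q\beta=v_Q(h)\,\alpha(Q)$ by \eqref{eq:residue}. If $Q\notin\widetilde C$, then $\OO_{v_Q}$ does not contain $\OO(C)$, so it does not contain the image of $\OO(U)$. In this case (A) gives $\alpha(\eta)\in I_{v_Q}$, and $\partial_Q\beta=0$ by \eqref{eq:ideal}. Since $\divisor_C(h)=\nu_*\divisor_{\widetilde C}(h)$, the properties of the norm and \eqref{eq:weil} yield
\[
\rho(\divisor_C(h))=\sum_{Q\in\widetilde C}v_Q(h)\,N_{\kappa(Q)/L}\,\alpha(Q)=\sum_{Q\in\overline C}N_{\kappa(Q)/L}(\partial_Q\beta)=0.\qedhere
\]
\end{proof}

\subsection{Specializations}
We will use the following standard construction twice.

\begin{remark}\label{rem:dvr}
Let $k$ be algebraically closed, and let $\mathcal X$ be a flat separated scheme of finite type over $k[t]_{(t)}$ with geometrically integral generic fibre. Let $U$ be a nonempty integral open subscheme of the special fibre. Given a finite extension $E/k(t)$, let $R$ be the local ring at a point above $t=0$ of the smooth projective curve with function field $E$. It is a discrete valuation ring with residue field $k$. Let $\pi$ be a uniformizer.

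The scheme $\mathcal X_R$ is integral, as it is flat with integral generic fibre. Its local ring $A$ at the generic point of $U$ is a Noetherian local domain with $A/\pi A=k(U)$. Thus $A$ is a discrete valuation ring with uniformizer $\pi$, fraction field $E(\mathcal X_E)$ and residue field $k(U)$.
\end{remark}

The next lemma is the specialization principle of \cite{Voi15,CTP16}, restricted to an open subset of the special fibre as in \cite[Lemma 3.8]{LSc25}.

\begin{lemma}\label{lem:specialization}
Let $\mathcal X$ and $U$ be as in Remark~\ref{rem:dvr}, with $\mathcal X$ projective over $k[t]_{(t)}$. If the geometric generic fibre of $\mathcal X$ has a decomposition of the diagonal, then so does $U$.
\end{lemma}

\begin{proof}
A decomposition over $\overline{k(t)}$ involves finitely many points, curves and functions. Hence there are a finite extension $E/k(t)$ and a zero-cycle $\zeta$ on $X=\mathcal X_E$ such that $\delta_X=\zeta_{E(X)}$ in $\CH_0(X_{E(X)})$. Take $R\subset A$ as in Remark~\ref{rem:dvr}, and let $X_0$ be the special fibre. The family $\mathcal X_A\to\Spec A$ has a specialization homomorphism \cite[\S20.3]{Ful98}
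\[
\CH_0(X_{E(X)})\longrightarrow\CH_0\bigl((X_0)_{k(U)}\bigr),
\]
which sends a closed point to the special fibre of its closure. The closure of $\delta_X$ is the section given by $\Spec A\to\mathcal X_R$, so $\delta_X$ is sent to $\delta_U$. As $A$ is flat over $R$, the cycle $\zeta_{E(X)}$ is sent to $(\zeta_0)_{k(U)}$, where $\zeta_0\in\CH_0(X_0)$ is the specialization of $\zeta$ over $R$. Now restrict the equality $\delta_U=(\zeta_0)_{k(U)}$ to $U_{k(U)}$.
\end{proof}

\section{Very general (3,3) fivefolds are not retract rational}\label{sec:main}

We look for a $(3,3)$ complete intersection with an affine open subset to which Proposition~\ref{prop:obstruction} applies. One equation will be $x_1x_2x_3=1$. The other will express a single monomial as a value of the Pfister form of $\{x_1,x_2,z\}$. Lemma~\ref{lem:pfister} then bounds the valuations of all coordinates from below, which is condition (A). The second equation contains a parameter $s$, and condition (B) can be read off at $s=0$.

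Throughout, we fix $r\in\{1,2,3\}$ and work in dimension $N=r+3$. Fivefolds correspond to $r=2$.

\subsection{The special fibre}
Let $k_0$ be an algebraically closed field, let $s$ be an indeterminate, and put $k=\overline{k_0(s)}$.

\begin{definition}\label{def:cubics}
In the coordinates $x_0,x_1,x_2,x_3,z,y_0,\dots,y_r$ of $\PP^{r+5}_k$, let
\begin{align*}
c_1&=x_1x_2x_3-x_0^3,\\
c_2&=\sum_{i=0}^rx_iy_i^2+sz\bigl(z^2+x_0(x_1+x_2+x_3)\bigr)-x_0y_0z.
\end{align*}
Let $X_0=\{c_1=c_2=0\}$, and let $U\subset X_0$ be the open subscheme where $x_0z\neq0$.
\end{definition}

The $(2,3)$ fourfold of \cite{NO22,Ska23} has a similar shape, with a binomial quadric in place of $c_1$. The form $c_1$ is irreducible and does not divide $c_2$, so $X_0$ is a complete intersection of dimension $r+3$. On $U$ we set $x_0=1$ and $x_3=(x_1x_2)^{-1}$. Then $U$ is the hypersurface in $\Spec k[x_1^{\pm1},x_2^{\pm1},z^{\pm1},y_0,\dots,y_r]$ given by
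\begin{equation}\label{eq:U}
y_0z=y_0^2+x_1y_1^2+\dots+x_ry_r^2+sz^3+szx_1+szx_2+szx_3.
\end{equation}
Let $U_0$ be the hypersurface over $k_0$ obtained by putting $s=0$ in \eqref{eq:U}.

\begin{lemma}\label{lem:integral}
The schemes $U$ and $U_0$ are integral.
\end{lemma}

\begin{proof}
Equation \eqref{eq:U} is monic of degree two in $y_0$ over the factorial ring $k[x_1^{\pm1},x_2^{\pm1},z^{\pm1},y_1,\dots,y_r]$. If it were reducible, it would have a root in this ring. The root would have degree one in $y_1$, and its leading coefficient would be a square root of $-x_1$. No such square root exists. The same argument applies to $U_0$.
\end{proof}

The functions $x_1,x_2,z$ are units on $U$. We check conditions (A) and (B) for
\[
\alpha=\{x_1,x_2,z\}.
\]

\subsection{The symbol at infinity}

\begin{proposition}\label{prop:A}
The symbol $\alpha$ satisfies condition \textup{(A)} on $U$.
\end{proposition}

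\begin{proof}
Let $v$ be a discrete valuation on $F\supset k$ that is trivial on $k$, and let $P\in U(F)$ satisfy $\alpha(P)\notin I_v$. We denote the coordinates of $P$ again by $x_i,y_i,z$. Since $x_3=x_1x_2\cdot x_3^2$, the elements
\begin{equation}\label{eq:eight}
1,\quad x_1,\quad x_2,\quad x_3,\quad z,\quad zx_1,\quad zx_2,\quad zx_3
\end{equation}
are, up to nonzero squares, the eight products $a_J$ formed from $(a_1,a_2,a_3)=(x_1,x_2,z)$. Also, $s$ is a nonzero square in $k$. So the terms on the right of \eqref{eq:U} are of the form $a_Jb_J^2$ for pairwise distinct $J$, and $sz^3\neq0$. By Lemma~\ref{lem:pfister}, we have $y_0z\neq0$, and each of these terms has valuation at least $v(y_0z)$.

Applied to the term $y_0^2$, this gives $v(y_0)\geq v(z)$. Hence every term has valuation at least $2v(z)$. For the terms $sz^3$ and $szx_i$ this means
\[
0\leq v(z)\leq v(x_i)\qquad(i=1,2,3).
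\]
But $v(x_1)+v(x_2)+v(x_3)=0$, so $x_1,x_2,x_3$ and $z$ are units in $\OO_v$. The terms $y_0^2$ and $x_iy_i^2$ now give $v(y_i)\geq0$ for $0\le i\le r$. Thus $P$ maps $\OO(U)$ into $\OO_v$.
\end{proof}

\subsection{Proving that the symbol is nonzero}

\begin{proposition}\label{prop:B}
The symbol $\alpha$ is nonzero in $\KM{3}{k(U)}$.
\end{proposition}

\begin{proof}
Suppose that $\alpha=0$. Milnor $K$-theory commutes with directed unions of fields, so $\alpha$ already vanishes in the function field of the hypersurface \eqref{eq:U} over some finite extension $E/k_0(s)$. Being monic in $y_0$, equation \eqref{eq:U} defines a flat scheme over $k_0[s]_{(s)}$. Its geometric generic fibre is $U$ and its special fibre is $U_0$. By Lemma~\ref{lem:integral} and Remark~\ref{rem:dvr}, the function field over $E$ has a discrete valuation with residue field $k_0(U_0)$, for which $x_1,x_2,z$ are units. If $\pi$ is a uniformizer, then \eqref{eq:residue} gives
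\[
\{x_1,x_2,z\}=\partial(\{\pi\}\cdot\alpha)=0\quad\text{in }\KM{3}{k_0(U_0)}.
\]

In $k_0(U_0)$ put $u_i=y_i/y_0$ for $1\leq i\leq r$. The equation of $U_0$ becomes
\[
z=y_0\,(1+x_1u_1^2+\dots+x_ru_r^2).
\]
So $k_0(U_0)$ is generated by $x_1,x_2,z,u_1,\dots,u_r$. These $r+3$ elements are algebraically independent, because $\dim U_0=r+3$. Taking residues successively along $x_1=0$, $x_2=0$ and $z=0$ therefore sends $\{x_1,x_2,z\}$ to $1\in\Z/2$. This is a contradiction.
\end{proof}

\subsection{Proof of the main result}

\begin{theorem}\label{thm:explicit}
Let $f_1,f_2$ be cubic forms over $k_0$ which define a smooth complete intersection in $\PP^{r+5}$, and let $t$ be a further indeterminate. Then
\[
X=\{c_1+tf_1=c_2+tf_2=0\}\subset\PP^{r+5}_{\overline{k_0(s,t)}}
\]
is a smooth $(3,3)$ complete intersection with no decomposition of the diagonal.
\end{theorem}

\begin{proof}
Defining a smooth complete intersection is an open condition on a pair of cubics, and the pair $(t^{-1}c_1+f_1,\,t^{-1}c_2+f_2)$ satisfies it at $t=\infty$. So $X$ is a smooth complete intersection of positive dimension, and in particular it is integral.

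The equations of $X$ define a projective scheme $\mathcal X$ over $k[t]_{(t)}$ with geometric generic fibre $X$ and special fibre $X_0$. As $X_0$ has codimension two in $\PP^{r+5}_k$, the two equations and $t$ form a regular sequence at every point of $X_0$. Hence $\mathcal X$ is flat. The open subscheme $U\subset X_0$ is an affine variety by Lemma~\ref{lem:integral}, and it has no decomposition of the diagonal by Propositions~\ref{prop:obstruction}, \ref{prop:A} and~\ref{prop:B}. By Lemma~\ref{lem:specialization}, $X$ has none either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega$ be an uncountable algebraically closed field with prime field $\FF$, and let $r=N-3$. Fix $s,t\in\Omega$ that are algebraically independent over $\FF$. The field $\FF(s,t)$ is countable, so the coefficients of a very general pair of cubic forms $(g_1,g_2)$ are algebraically independent over it. The same then holds for the coefficients of
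\[
f_i=(g_i-c_i)/t,\qquad i=1,2.
\]
In particular, $f_1$ and $f_2$ define a smooth complete intersection, as this is a nonempty open condition defined over $\FF$.

Choose a transcendence basis of $\Omega/\FF$ of the form $\{s,t\}\sqcup T$, where $T$ contains the coefficients of $f_1$ and $f_2$. Let $k_0$ be the algebraic closure of $\FF(T)$ in $\Omega$. Then $s,t$ are algebraically independent over $k_0$, we have $\Omega=\overline{k_0(s,t)}$, and $\{g_1=g_2=0\}$ is the variety $X$ of Theorem~\ref{thm:explicit}. So it has no decomposition of the diagonal, and consequently it is not retract rational.
\end{proof}

\begin{cor}\label{cor:trdeg}
Over every algebraically closed field of transcendence degree at least $2$ over its prime field, there are smooth $(3,3)$ complete intersections of dimensions $4$, $5$ and $6$ with no decomposition of the diagonal.
\end{cor}

\begin{proof}
Such a field has the form $\overline{k_0(s,t)}$ with $k_0$ algebraically closed. By Bertini's theorem there are forms $f_1,f_2$ over $k_0$ to which Theorem~\ref{thm:explicit} applies.
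\end{proof}

\begin{remark}
The corresponding statement in \cite{LSk25} assumes transcendence degree at least $3$. Here the parameter $t$ smooths $X_0$, and the transcendence of $s$ is used only in Proposition~\ref{prop:B}. The construction stops at dimension $6$ because, for $r=3$, equation \eqref{eq:U} uses all eight elements of \eqref{eq:eight}.
\end{remark}

\end{document}
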